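\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.3cm]{geometry}

\setlist[enumerate]{topsep=4pt,itemsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\SQS}{\operatorname{SQS}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{A short proof of the existence of symmetric cyclic\\ Steiner quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Steiner quadruple system on $\Z_v$ is symmetric cyclic, or $S$-cyclic, if it is invariant under translations and the negative of each block is a translate of that block. Liu and Feng recently proved the conjecture of Grannell and Griggs that these systems exist precisely for the orders $v\equiv2,4,10,20\pmod{24}$ whose odd prime divisors are all congruent to $1$ or $5$ modulo $12$. Their proof depends on a spectral gap, on computer calculations and on a reduction theorem of Piotrowski. This paper gives a short proof that needs none of the three. The key step is an edge count in the K\"ohler graph of prime order, applied to a Tutte set that is invariant under all multipliers.
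\end{abstract}

\section{Introduction}

A \emph{Steiner quadruple system} $\SQS(v)$ consists of a set of $v\ge2$ points and a family of $4$-subsets, the \emph{blocks}, with the property that any three distinct points lie in a unique block. Elementary counting forces $v\equiv2$ or $4\pmod6$, and Hanani~\cite{Hanani} showed that all these orders occur.

An $\SQS(v)$ on the point set $\Z_v$ is \emph{cyclic} if all translates of blocks are blocks, and \emph{strictly cyclic} if, in addition, each block has $v$ distinct translates. A cyclic system is \emph{symmetric cyclic}, or \emph{$S$-cyclic}, if $-B$ is a translate of $B$ for each block $B$. Necessary conditions on the order of an $S$-cyclic system were found by Grannell and Griggs~\cite{GG} and by Diener~\cite{Diener}, and their sufficiency was conjectured in~\cite{GGSurvey}.

The standard approach goes back to Fitting~\cite{Fitting} and K\"ohler~\cite{Kohler}. It identifies $S$-cyclic systems of order $v$ with $1$-factors of a graph $\K_v$ of maximum degree at most $3$. Piotrowski~\cite{Piotrowski} reduced the conjecture to the orders $2p$, where $p\equiv1\pmod4$ is prime, and for these orders what is needed is a $1$-factor of $\K_p$. K\"ohler, Siemon~\cite{Siemon1991,Siemon1998}, and Bitan and Etzion~\cite{BE} worked with quotients of K\"ohler graphs by the group of multipliers. The difficulty with these quotients is to control their bridges, which led Siemon to a number-theoretic conjecture.

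Liu and Feng~\cite{LF} overcame this difficulty in 2026. They use a spectral gap on the projective line to bound one side of a harmful bridge, derive congruences involving Fibonacci and Lucas numbers, and eliminate the remaining candidates by computer. The classes $p\equiv5$ and $p\equiv1\pmod{12}$ are handled separately, and the second requires a further argument to lift matchings from the quotient to $\K_p$. With Piotrowski's reduction, they obtain the following result.

\begin{theorem}[{\cite[Theorem~1.3]{LF}}]\label{thm:main}
There is an $S$-cyclic $\SQS(v)$ precisely when $v\equiv2,4,10,20\pmod{24}$ and all odd primes dividing $v$ are congruent to $1$ or $5$ modulo $12$.
\end{theorem}

In this paper, we prove Theorem~\ref{thm:main} without forming a quotient. Bridges cause no trouble in $\K_p$ itself, because each vertex lies on a path joining two vertices of degree $2$. The multipliers are still useful there: by the Gallai--Edmonds theorem, Tutte's condition need only be tested on a vertex set that they preserve. One edge count then settles all primes $p\equiv1\pmod4$ at once. Explicit matchings lead from primes to general orders, so the Gallai--Edmonds theorem is the only nontrivial result quoted in the proof of Theorem~\ref{thm:main}.

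Several ingredients are known. Section~\ref{sec:kohler} is classical; see~\cite{Kohler} and, for abelian groups, Munemasa and Sawa~\cite{MS}. The invariance of the Gallai--Edmonds decomposition is a familiar tool for vertex-transitive graphs~\cite{LP}, and our count refines the usual deduction of Petersen's theorem from Tutte's. The path in Lemma~\ref{lem:path} lifts the walk used for connectivity in~\cite[Lemma~4.7]{LF}; compare also~\cite[Lemma~3.9]{MS}. The edges reversed by a square root of $-1$ appear in~\cite[Lemma~5.11]{LF}. Our main contribution is the way these are combined in Theorem~\ref{thm:prime}. Section~\ref{sec:composite} takes the place of Piotrowski's reduction. We have not compared its constructions with those of~\cite{Piotrowski}, and we claim no priority for them.

Liu and Feng draw two consequences from Theorem~\ref{thm:main}, which we include for completeness. In the second, a \emph{symmetric $K$-invariant} system is defined like an $S$-cyclic one, with an abelian group $K$ in place of $\Z_v$. Its deduction uses a theorem of Ji and Lu~\cite{JL}, here as in~\cite{LF}.

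\begin{theorem}[{\cite[Theorem~1.4]{LF}}]\label{thm:strict}
There is an $S$-cyclic $\SQS(v)$ that is strictly cyclic precisely when $v\equiv2,10\pmod{24}$ and all odd primes dividing $v$ are congruent to $1$ or $5$ modulo $12$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{LF}}]\label{thm:abelian}
An abelian group $K$ of order $v$ admits a symmetric $K$-invariant $\SQS(v)$ precisely when $v\equiv2,4,8,10,16,20\pmod{24}$, $K$ has no element of order $8$, and all odd primes dividing $v$ are congruent to $1$ or $5$ modulo $12$. The block orbits of such a system all have length $v$ precisely when $v\equiv2,10\pmod{24}$.
\end{theorem}

Section~\ref{sec:kohler} sets up the K\"ohler graph. Section~\ref{sec:prime} finds a $1$-factor for prime orders, and Section~\ref{sec:composite} passes to composite orders. The three theorems are proved in Section~\ref{sec:existence}, and Section~\ref{sec:remarks} comments on the scope of the method.

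\section{K\"ohler's graph}\label{sec:kohler}

Let $n$ be a positive integer. A \emph{type} $[a,b,c]$ is a list of three elements of $\Z_n$ with $a+b+c=0$, taken up to reordering and simultaneous negation. We call $a,b,c$ its \emph{sides}. A $3$-subset (triple) $\{x,y,z\}$ of $\Z_n$ has the type $[y-x,z-y,x-z]$, which does not depend on the order of its points.

A type, or a triple of that type, is \emph{irregular} if $a,b,c$ are distinct and $2a,2b,2c$ are nonzero. In that case the six elements $\pm a,\pm b,\pm c$ are distinct. A triple that is not irregular is \emph{isosceles}, that is, of the form $\{y,y+b,y-b\}$ with \emph{apex} $y$, or \emph{right-angled}, meaning that $n$ is even and two of its points differ by $n/2$.

Write $\pr ab$ for the pair $a,b$ taken up to order and up to the sign of each entry. The \emph{pairs of} $[a,b,c]$ are $\pr ab$, $\pr ac$ and $\pr bc$. The types having $\pr ab$ as a pair are
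\begin{equation}\label{eq:ends}
[a,b,-a-b]\qquad\text{and}\qquad[a,-b,b-a].
\end{equation}

\begin{definition}
The vertices of the \emph{K\"ohler graph} $\K_n$ are the irregular types. A pair $\pr ab$ is an edge if both types in~\eqref{eq:ends} are irregular, and these types are then its ends. Let $\K_n^*$ be the subgraph induced by the vertices whose sides generate $\Z_n$.
\end{definition}

For an edge $\pr ab$ we have $a+b\ne\pm(b-a)$, so its ends share only the sides $\pm a,\pm b$. Hence $\K_n$ has no loops or parallel edges. The sides of either end generate the same subgroup as $a$ and $b$. Sorting the vertices by this subgroup gives
\begin{equation}\label{eq:split}
\K_n\cong\bigsqcup_{d\mid n}\K_d^* .
\end{equation}
A graph with no vertices is regarded as having a $1$-factor.

The \emph{trapezoids} of an edge $\pr ab$ are the translates of $\{0,a,b,a+b\}$.

\begin{lemma}\label{lem:trapezoid}
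A triple lies in exactly one trapezoid of an edge if its type is an end of that edge, and in none otherwise.
\end{lemma}

\begin{proof}
The trapezoids of $\pr ab$ are the sets $\{y,y+\alpha,y+\beta,y+\alpha+\beta\}$ with $\alpha=\pm a$ and $\beta=\pm b$, and any of the four points of a trapezoid can serve as $y$. So the triples they contain are the sets $\{y,y+\alpha,y+\beta\}$, which are exactly the triples of the types~\eqref{eq:ends}. Such a triple determines $y$, the common point of its sides $\pm a$ and $\pm b$. It therefore determines the fourth point $y+\alpha+\beta$.
\end{proof}

For even $v$, put $h=v/2$. A \emph{kite} with \emph{axis} $\{x,x+h\}$ is a set $\{x,x+h,x+a,x-a\}\subseteq\Z_v$ with $a\notin\{0,h\}$.

\begin{lemma}\label{lem:kite}
Let $v\equiv2$ or $4\pmod6$. An irregular triple of $\Z_v$ lies in no kite, and any other triple lies in exactly one.
\end{lemma}

\begin{proof}
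A triple in a kite either contains the axis or is isosceles with its apex on the axis. Conversely, a triple together with a pair $\{x,x+h\}$ in it, or with an apex, determines one such kite. A triple contains at most one pair $\{x,x+h\}$, and it has at most one apex because $3\nmid v$. If it has both, it is $\{y,y+b,y-b\}$ with $2b=h$, and both rules give the kite $\{y,y+b,y+2b,y+3b\}$.
\end{proof}

\begin{proposition}[cf.~\cite{Kohler} and {\cite[Theorem~5.3]{MS}}]\label{prop:kohler}
Let $v\equiv2$ or $4\pmod6$. There is an $S$-cyclic $\SQS(v)$ if and only if $\K_v$ has a $1$-factor.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:trapezoid} and~\ref{lem:kite}, all kites together with the trapezoids of the edges of a $1$-factor form a cyclic $\SQS(v)$. Each block is preserved by a reflection $x\mapsto c-x$, so the system is $S$-cyclic.

Conversely, take an $S$-cyclic system and let $a\notin\{0,h\}$. Negation preserves $\{0,a,-a\}$, so it fixes the fourth point of the block through this triple, and that point is $h$. Thus all kites are blocks. Any other block $B$ contains only irregular triples. A reflection preserving $B$ fixes an even number of its points, and fixes at most two points of $\Z_v$. Two fixed points in $B$ would make $B$ a kite. Hence $B=\{x,c-x,y,c-y\}$ for some $x,y,c$, and the orbit of $B$ consists of the trapezoids of the edge $\pr{y-x}{c-y-x}$. Taking one edge for each such orbit gives a $1$-factor, by Lemma~\ref{lem:trapezoid}.
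\end{proof}

\section{The case of prime order}\label{sec:prime}

The graph $\K_5$ has no vertices. In the three lemmas below, $p\ge13$ is a prime with $p\equiv1\pmod4$. Put $r=(p-1)/2$, and let $i\in\{1,\ldots,r\}$ satisfy $i^2\equiv-1\pmod p$.

\subsection{Multipliers and a path}

The group $M=\F_p^\times/\{\pm1\}$ has order $r$ and acts on $\K_p$ by multiplying sides. The class of $i$ is an involution in $M$. Let $R$ be the $M$-orbit of the vertex $[1,2,-3]$, so that $|R|\le r$.

\begin{lemma}\label{lem:degree}
The vertices in $R$ have degree $2$, and all other vertices of $\K_p$ have degree $3$.
\end{lemma}

\begin{proof}
Let $[a,b,c]$ be a vertex. The sides of $[a,-b,b-a]$ are nonzero and $a\ne-b$, so $\pr ab$ fails to be an edge exactly when $b/a\in\{2,1/2\}$. Two sides can have this ratio only at a vertex of $R$. At $[1,2,-3]$ the other two ratios are $-3$ and $-3/2$, and neither equals $2$ or $1/2$ since $p>7$.
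\end{proof}

\begin{lemma}\label{lem:free}
The group $M$ acts freely on ordered pairs of adjacent vertices, and $i$ fixes no vertex.
\end{lemma}

\begin{proof}
Suppose that a nonidentity element of $M$ fixes a vertex $[a,b,c]$. It permutes the three sets $\{\pm a\},\{\pm b\},\{\pm c\}$ and fixes none of them, so it acts on them as a $3$-cycle. Hence it fixes no edge at this vertex, and it is not an involution.
\end{proof}

\begin{lemma}\label{lem:path}
The types $T_k=[1,k,-k-1]$, $2\le k\le r-1$, form a path $P$ in $\K_p$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ends of $P$ are two distinct vertices of $R$.
\item Every vertex of $\K_p$ lies on $uP$ for some $u\in M$.
\item Multiplication by $i$ interchanges the consecutive vertices $T_{i-1}$ and $T_i$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, the sides of $T_k$ are the distinct elements $1,k,k+1$ of $\{1,\ldots,r\}$. So the $T_k$ are distinct vertices. For $3\le k\le r-1$, the edge $\pr1k$ joins $T_k$ to $[1,-k,k-1]=T_{k-1}$.

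Since $r=-1/2$ in $\F_p$, the ends of $P$ are $[1,2,-3]$ and $[1,-3/2,1/2]$, which gives~(i). Any vertex can be scaled to $[1,k,-k-1]$, and by exchanging the last two sides we may take $0\le k\le r$. Irregularity excludes $k=0,1,r$, which gives~(ii). Finally, $i\notin\{1,2,r\}$ because $p>5$, so $T_{i-1}$ and $T_i$ lie on $P$. As $iT_i=[i,-1,1-i]=T_{i-1}$, we obtain~(iii).
\end{proof}

\subsection{An invariant Tutte set}

Write $\operatorname{odd}(G)$ for the number of components of odd order in a graph $G$. For disjoint vertex sets $L$ and $S$, let $e(L,S)$ be the number of edges between them. We need the following part of the Gallai--Edmonds theorem.

\begin{theorem}[{\cite[Theorem~3.2.1]{LP}}]\label{thm:GE}
Let $G$ be a finite graph. Let $S$ be the set of vertices that are covered by every maximum matching and have a neighbour missed by some maximum matching. Then a maximum matching of $G$ misses exactly $\operatorname{odd}(G-S)-|S|$ vertices.
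\end{theorem}

By its definition, this set $S$ is preserved by all automorphisms of $G$.

\begin{theorem}\label{thm:prime}
For every prime $p\equiv1\pmod4$, the graph $\K_p$ has a $1$-factor.
\end{theorem}

\begin{proof}
We may assume that $p\ge13$. Take $S$ as in Theorem~\ref{thm:GE}, let $q=\operatorname{odd}(\K_p-S)$, and let $D$ be the union of the odd components of $\K_p-S$. Both $S$ and $D$ are $M$-invariant. We must show that $q\le|S|$.

Let $L$ be an odd component. By Lemma~\ref{lem:degree}, the degrees in $L$ sum to $3|L|-|L\cap R|$, so $e(L,S)+|L\cap R|$ is odd. Choose a vertex of $L$ and follow a path $uP$ from it in both directions. In each direction we either cross an edge from $L$ to $S$ or end in $L\cap R$. Thus $e(L,S)+|L\cap R|$ is at least $2$, and hence at least $3$. Summing over $L$ gives
\begin{equation}\label{eq:count}
3q\le e(D,S)+|D\cap R|.
\end{equation}
If $D\cap R=\varnothing$, then $3q\le e(D,S)\le3|S|$ and we are done. Otherwise $R\subseteq D$, since $R$ is a single orbit. In particular $T_2\in D$.

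Neither $T_{i-1}$ nor $T_i$ lies in $D$. Indeed, if one did, then by Lemma~\ref{lem:path}(iii) both would lie in the same odd component. The involution $i$ would preserve that component and so fix one of its vertices, contrary to Lemma~\ref{lem:free}.

Let $T_j$ be the last vertex of $D$ on $P$ before $T_{i-1}$. Then $T_{j+1}\in S$ and $T_{j+2}\notin D$. By Lemma~\ref{lem:free}, the ordered pair $(T_{j+1},T_{j+2})$ has $r$ distinct images under $M$. Each consists of a vertex of $S$ and a neighbour outside $D$, so
\[
e(D,S)\le3|S|-r.
\]
Since $|R|\le r$, inequality~\eqref{eq:count} again gives $q\le|S|$.
\end{proof}

\section{The case of composite order}\label{sec:composite}

In view of~\eqref{eq:split}, it is enough to treat the graphs $\K_n^*$. In this section a bar denotes reduction modulo a chosen prime divisor $p$ of $n$.

\subsection{Orders not divisible by \texorpdfstring{$4$}{4}}

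\begin{lemma}\label{lem:odd}
If $n$ is odd and has a prime divisor $p\equiv1\pmod4$, then $\K_n^*$ has a $1$-factor.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a $1$-factor of $\K_p$, given by Theorem~\ref{thm:prime}. Select the edges $\pr ab$ of $\K_n^*$ for which $\pr{\bar a}{\bar b}\in\mathcal F$ or $\bar a=\pm\bar b$. We check that each vertex $T=[a,b,c]$ of $\K_n^*$ is on exactly one selected edge.

Suppose that $\bar T$ is irregular. Exactly one pair of $T$ satisfies the first condition, and none satisfies the second. That pair is an edge, because a type with irregular reduction is irregular.

Otherwise $\bar T$ is $[x,x,-2x]$ or $[x,-x,0]$, where $x\ne0$ since the sides of $T$ generate $\Z_n$. No pair of $T$ satisfies the first condition. As $p\ne3$, exactly one satisfies the second, say $\pr ab$. The sides of $[a,-b,b-a]$ are nonzero, and $a\ne-b$. Also, $b-a$ reduces to $0$ or $\pm2x$, whereas $a$ and $-b$ reduce to $\pm x$. Since $n$ is odd, this type is irregular, and $\pr ab$ is an edge.
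\end{proof}

The next matching is the classical one for triples of mixed parity; see~\cite[Section~3]{GGSurvey}.

\begin{lemma}\label{lem:two}
If $n\equiv2\pmod4$, then $\K_n^*$ has a $1$-factor.
\end{lemma}

\begin{proof}
A vertex $[a,b,c]$ of $\K_n^*$ has exactly two odd sides, say $a$ and $b$. The element $b-a$ is even and nonzero, so it differs from the odd elements $a$, $-b$ and $n/2$. Hence $[a,-b,b-a]$ is irregular and $\pr ab$ is an edge. The edges with two odd entries therefore form a $1$-factor.
\end{proof}

\subsection{Orders congruent to \texorpdfstring{$4$}{4} modulo \texorpdfstring{$8$}{8}}

\begin{lemma}\label{lem:four}
If $m$ is odd and has a prime divisor $p\equiv1\pmod4$, then $\K_{4m}^*$ has a $1$-factor.
\end{lemma}

\begin{proof}
For $s,t\in\Z_m$, define $a,b\in\Z_{4m}$ by $a\equiv b\equiv1\pmod4$ and $a\equiv s+2t$, $b\equiv s-2t\pmod m$. Put
\[
X(s,t)=[a,-b,b-a],\qquad Y(s,t)=[a,b,-a-b].
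\]
Exactly one of an odd element and its negative is $1$ modulo $4$. So these are all the types with an odd side, and the only coincidences are $X(s,t)=X(s,-t)$ and $Y(s,t)=Y(s,-t)$. The type $X(s,t)$ is irregular exactly when $t\ne0$, and $Y(s,t)$ exactly when $s\ne0$ and $t\ne0$. Whenever both types are irregular, we have the adjacencies
\[
X(s,t)\sim Y(s,t),\qquad X(s,t)\sim X(s+4t,t),\qquad Y(s,t)\sim Y(-s,s+t).
\]
The edges are $\pr ab$, $\pr a{b-a}$ and $\pr a{a+b}$, since $X(s+4t,t)=[2a-b,-a,b-a]$ and $Y(-s,s+t)=[a,-2a-b,a+b]$.

We match all these vertices with $(\bar s,\bar t)\ne(0,0)$. They are the vertices having an odd side and a side not divisible by $p$, so they form a union of components of $\K_{4m}$ that contains $\K_{4m}^*$. The number $r=(p-1)/2$ is even. Define subsets of $\F_p^2$ by
\begin{align*}
\Sigma&=\{(1,1),(-1,2),(1,3),(-1,4),\ldots,(1,r-1),(-1,r)\},\\
\Omega&=\{u\sigma:u\in\F_p^\times,\ \sigma\in\Sigma\}\cup\{(0,1),\ldots,(0,r)\}.
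\end{align*}
The linear involution $\iota(s,t)=(-s,s+t)$ preserves both sets. The ratios of the second to the first coordinate in $\Sigma$ are $1,-2,3,\ldots,-r$. Hence, for $\bar t\ne0$, exactly one of $(\bar s,\bar t)$ and $(\bar s,-\bar t)$ lies in $\Omega$. The matching has three parts.
\begin{enumerate}[label=\Roman*.]
\item If $t\ne0$ and either $\bar t=0$ or $(\bar s,\bar t)\in\Sigma$, match $X(s,t)$ with $Y(s,t)$. Both are vertices, since $\bar s\ne0$.
\item Each remaining vertex of the second kind is uniquely of the form $Y(s,t)$ with $s\ne0$ and $(\bar s,\bar t)\in\Omega\setminus\Sigma$. On these pairs $(s,t)$, the map $\iota$ is an involution without fixed points. Match $Y(s,t)$ with $Y(-s,s+t)$.
\item Each of $1,\ldots,r$ occurs once as a second coordinate in $\Sigma$. So each remaining vertex of the first kind is uniquely of the form $X(s+4jt,t)$ with $(\bar s,\bar t)\in\Sigma$ and $1\le j\le p-1$. For fixed $(s,t)$ these vertices form a path of even order $p-1$. Match them consecutively.\qedhere
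\end{enumerate}
\end{proof}

\begin{example}
For $m=5$, the three parts consist of the edges
\[
\pr79,\ \pr57;\qquad \pr16,\ \pr69,\ \pr23;\qquad \pr34,\ \pr45,\ \pr18,\ \pr38.
\]
Lemma~\ref{lem:two}, applied to the subgroup of order $10$, adds $\pr26$. The $200$ trapezoids of these ten edges and the $85$ kites form an $S$-cyclic $\SQS(20)$.
\end{example}

\section{Existence of symmetric systems}\label{sec:existence}

\subsection{\texorpdfstring{$S$}{S}-cyclic systems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $v$ satisfies the conditions, and let $d\mid v$. Then $8\nmid d$. If $d\in\{1,2,4\}$, the graph $\K_d^*$ has no vertices. Otherwise $d$ has a prime divisor $p\equiv1\pmod4$, and Lemma~\ref{lem:odd}, \ref{lem:two} or~\ref{lem:four} gives a $1$-factor of $\K_d^*$. By~\eqref{eq:split} and Proposition~\ref{prop:kohler}, there is an $S$-cyclic $\SQS(v)$.

Conversely, suppose that such a system exists. Then $v\equiv2$ or $4\pmod6$. By Proposition~\ref{prop:kohler} and~\eqref{eq:split}, $\K_d$ has an even number of vertices for every $d\mid v$. The only vertex of $\K_8$ is $[1,2,-3]$, so $8\nmid v$. For a prime $p\ge5$, the type $[a,b,-a-b]$ over $\F_p$ is irregular exactly when $a\ne0$ and $b/a\notin\{0,1,-1,-2,-1/2\}$. Each vertex arises from $12$ ordered pairs $(a,b)$, so $\K_p$ has $(p-1)(p-5)/12$ vertices. This number is odd when $p\equiv3\pmod4$. Thus all odd primes dividing $v$ are $1$ or $5$ modulo $12$, and the same holds for the odd part $m$ of $v$. Since $v$ is $2m$ or $4m$, we get $v\equiv2,4,10,20\pmod{24}$.
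\end{proof}

\subsection{Full orbits and abelian groups}

The remaining deductions follow~\cite[Section~6]{LF}.

\begin{lemma}\label{lem:full}
In a symmetric $K$-invariant $\SQS(v)$, all block orbits have length $v$ if and only if $v\equiv2\pmod4$.
\end{lemma}

\begin{proof}
If all orbits have length $v$, their number is $(v-1)(v-2)/24$. As $v$ is even, this forces $v\equiv2\pmod4$. Conversely, let $v\equiv2\pmod4$, and let $h$ be the unique element of order $2$ in $K$. As in Proposition~\ref{prop:kohler}, $\{0,h,a,-a\}$ is a block for each $a\notin\{0,h\}$. The order of a block stabilizer divides $\gcd(4,v)=2$, so a shorter orbit would contain a block $\{0,h,a,a+h\}$. Then $a+h=-a$, and $a$ has order $4$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:full} for $K=\Z_v$.
\end{proof}

\begin{theorem}[Ji and Lu {\cite[Theorem~5.1]{JL}}]\label{thm:JL}
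An abelian group $K$ of order $v\ge4$ admits a symmetric $K$-invariant $\SQS(v)$ precisely when $v\equiv2$ or $4\pmod6$, $K$ has no element of order $8$, and there is an $S$-cyclic $\SQS(2p)$ for each odd prime $p$ dividing $v$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The orders $v<4$ are trivial. By Theorem~\ref{thm:main}, the last condition of Theorem~\ref{thm:JL} says that all odd primes dividing $v$ are $1$ or $5$ modulo $12$. Among the orders $v\equiv2,4\pmod6$ this rules out $v\equiv14,22\pmod{24}$, and the six listed classes remain. The assertion about orbits is Lemma~\ref{lem:full}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:prime} balances two orbits of the multiplier group. The vertices of degree $2$ form one orbit, and they weaken the usual count for cubic graphs by at most $(p-1)/2$. An edge reversed by a square root of $-1$ cannot meet an odd component, and this produces an orbit of ordered pairs of adjacent vertices that restores the same amount. Vertices with a stabilizer of order $3$ need no special care, which is why the residue of $p$ modulo $3$ plays no role.

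The argument does not give a formula for a $1$-factor of $\K_p$, and the $1$-factor need not be invariant under multipliers. Liu and Feng~\cite{LF} obtain additional information along the way: they restrict the bridges of the quotient graphs, and for $p\equiv5\pmod{12}$ they find an invariant $1$-factor. These facts are not needed for the three theorems, and we do not reprove them. It would be interesting to have a proof of them that is also free of computation.

\end{document}
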